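\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}

\begin{document}

\title[Determinant by shifting exponents]
{Determinant of $\F_p$-hypergeometric solutions\\ by shifting exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations, $\F_p$-hypergeometric solutions, contiguity relations}
\subjclass[2010]{13A35 (33C60, 15A15)}

\begin{abstract}
Varchenko evaluated the determinant of the $\F_p$-hypergeometric solutions of the
KZ equations associated with one-dimensional integrals, assuming ample reduction.
We give a short elementary proof of his formula.

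We add a row of ones to the matrix of solutions. Two column operations show how the
determinant of the extended matrix changes when one exponent of the master polynomial is
raised by one. When all exponents equal $p$, this determinant is a Vandermonde product.
The formula, together with its constant, follows by induction.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations come from conformal field theory \cite{KZ}.
Schechtman and Varchenko solved them over $\C$ by hypergeometric integrals \cite{SV1} and
later adapted the construction to the finite field $\F_p$, see \cite{SV2}.
In the case of one-dimensional integrals, the resulting {\it $\F_p$-hypergeometric solutions}
are read off from the master polynomial $\prod_{i=1}^n(x-z_i)^{M_i}$, where $0<M_i<p$.
There are at most $n-1$ of them, and the reduction is called {\it ample} if there are exactly $n-1$.

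For ample reduction, Varchenko proved that the determinant of these solutions is the product of
the binomials $(z_j-z_i)^{M_i+M_j-p}$ and an explicit nonzero constant, see
\cite[Theorem 7.2]{V2}. This is a counterpart of his formula over $\C$ in \cite{V1}.
The proof in \cite{V2} classifies the possible leading terms of polynomial solutions and finds the leading
terms of the $\F_p$-hypergeometric solutions. It then establishes divisibility by each binomial by writing the KZ
equations in blow-up coordinates, and compares degrees.

Two later papers treat the case $M_1=\dots=M_n$. Varchenko and Vologodsky \cite{VV} use de Rham
cohomology to show, for $p\nmid n$ and with no ampleness assumption, that the solutions are linearly
independent at every point with distinct coordinates. Kurihara \cite[Theorem 1]{Ku} evaluates a determinant
of coefficients of a power of a polynomial, which is equivalent to the determinant of solutions,
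see Section \ref{sec coeff}. He obtains divisibility from partial fractions and compares degrees. He finds the
constant by specializing the polynomial and computing the sign of a permutation through Jacobi symbols.

\smallskip

In this paper we prove Varchenko's formula in full generality by induction on the exponents.
We allow the value $M_i=p$, start from $M=(p,\dots,p)$, and lower one exponent at a time.
Each step is a pair of column operations, and it produces the binomials and the constant together.
The proof needs no differential equations, leading terms, divisibility arguments or degree counts.
Besides linear algebra, it uses only the Vandermonde determinant and Wilson's theorem.

Shifting exponents is a classical method. Over $\C$, determinants of periods were studied through
difference equations in the exponents by Loeser and Sabbah \cite{LS}, see also \cite{DT}.
Over $\F_p$, Rim\'anyi and Varchenko \cite{RV} evaluated a Selberg integral by Aomoto's
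recursion \cite{Ao}. The simultaneous shift of equal exponents appears in \cite{VV} and
\cite[Theorem 5]{Ku}. Kurihara also evaluates a product of binomial coefficients in his constant by a descent from
what in our notation is $M=(p,\dots,p)$. Our contribution is the extended determinant \eqref{D}.
For it the shift of a single exponent and the value at $(p,\dots,p)$ are both immediate, and these two
facts suffice.

\smallskip

In Section \ref{sec KZ} we fix notation. In Section \ref{sec shift} we evaluate the extended determinant.
Varchenko's formula is stated and deduced in Section \ref{sec det}, see Theorem \ref{thm det}.
Section \ref{sec coeff} is not needed for the proof. There we extend Kurihara's formula to unequal exponents.

\section{KZ equations}
\label{sec KZ}

\subsection{Description of equations}

Throughout, $p$ is a prime, $n\geq 2$, and $z=(z_1,\dots,z_n)$ are independent variables.
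We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$ or $\F_p^n$, and
$|M|=M_1+\dots+M_n$ for $M\in\Z^n$.

The KZ equations of \cite{V2} depend on a prime $q<p$ and integers $0<m_i<q$, and it is assumed there that $n<p$.
The equations for a vector $I=(I_1,\dots,I_n)$ are
\begin{equation}
\label{KZ}
q\,\frac{\partial I}{\partial z_i}
=\sum_{j\ne i}\frac{I_j-I_i}{z_i-z_j}\,(m_je_i-m_ie_j),\quad i=1,\dots,n,
\qquad \sum_{j=1}^n m_jI_j=0 .
\end{equation}
The {\it exponents} of this system are the integers $M_i$ determined by
\begin{equation}
\label{Mi}
0<M_i<p,\qquad qM_i\equiv -m_i \pmod p .
\end{equation}

\subsection{Solutions over $\F_p$}

For a polynomial $P$ in $x$ and $l\in\Z_{>0}$, the {\it $\F_p$-integral}
$\int_{[l]_p}P\,dx$ is the coefficient of $x^{lp-1}$ in $P$.
For an arbitrary $M\in\Z_{>0}^n$, put
\begin{equation}
\label{I}
\Phi(x,M)=\prod_{i=1}^n(x-z_i)^{M_i},\qquad
I^{[l]}_j(M)=\int_{[l]_p}\frac{\Phi(x,M)}{x-z_j}\,dx\ \in\ \F_p[z].
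\end{equation}
If $M$ is given by \eqref{Mi}, the vectors $I^{[l]}(M)=\big(I^{[l]}_1(M),\dots,I^{[l]}_n(M)\big)$
satisfy \eqref{KZ} by \cite[Theorem 1.2]{SV2}. These are the $\F_p$-hypergeometric solutions.
Below we use only definition \eqref{I}, and not the fact that they are solutions.

\subsection{Ample reduction}

For $M\in\{1,\dots,p\}^n$ we always denote
\[
a_i=p-M_i,\qquad a=(a_1,\dots,a_n)\in\{0,\dots,p-1\}^n .
\]
We call $M$ {\it ample} if $0<M_i<p$ for all $i$ and the integer part of $|M|/p$ is $n-1$. Equivalently,
\begin{equation}
\label{ample}
a_1,\dots,a_n\geq 1,\qquad |a|\leq p .
\end{equation}
System \eqref{KZ} has ample reduction in the sense of \cite{V2} exactly when its vector of exponents is ample.

\section{Shifts of exponents}
\label{sec shift}

\subsection{Two relations}

\begin{lem}
\label{lem rel}
For $M\in\Z_{>0}^n$ and all $j,k,l$, we have
\begin{gather}
\label{stokes}
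M_1I^{[l]}_1(M)+\dots+M_nI^{[l]}_n(M)=0,
\\
\label{shift}
I^{[l]}_j(M+e_k)-I^{[l]}_k(M+e_k)=(z_j-z_k)\,I^{[l]}_j(M).
\end{gather}
\end{lem}

\begin{proof}
The sum in \eqref{stokes} is the coefficient of $x^{lp-1}$ in $\partial\Phi/\partial x$.
It vanishes since the derivative of $x^{lp}$ is zero. To get \eqref{shift}, multiply the identity
\[
\frac{x-z_k}{x-z_j}-1=\frac{z_j-z_k}{x-z_j}
\]
by $\Phi(x,M)$ and take the coefficient of $x^{lp-1}$.
\end{proof}

\subsection{Extended determinant}

For $M\in\Z_{>0}^n$ define
\begin{equation}
\label{D}
D(M)=\det\begin{pmatrix}
I^{[1]}_1(M)&\cdots&I^{[1]}_n(M)\\
\vdots&&\vdots\\
I^{[n-1]}_1(M)&\cdots&I^{[n-1]}_n(M)\\
1&\cdots&1
\end{pmatrix}.
\end{equation}
Let $D_k(M)$ be the cofactor of the $k$th entry of the last row, and let
\[
Q_k=\prod_{j\ne k}(z_j-z_k).
\]

\begin{lem}
\label{lem rec}
For $M\in\Z_{>0}^n$ and $k=1,\dots,n$, we have
\begin{align}
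\label{rec1}
M_k\,D(M)&=|M|\,D_k(M),
\\
\label{rec2}
D(M+e_k)&=Q_k\,D_k(M).
\end{align}
\end{lem}

\begin{proof}
In $D(M)$, replace the $k$th column by the linear combination of all columns with coefficients
$M_1,\dots,M_n$. This multiplies the determinant by $M_k$. By \eqref{stokes} the new column is
$(0,\dots,0,|M|)$, which gives \eqref{rec1}.

In $D(M+e_k)$, subtract the $k$th column from the others. The last row becomes $e_k$.
By \eqref{shift} the entry in row $l<n$ and column $j\ne k$ becomes $(z_j-z_k)I^{[l]}_j(M)$.
Expansion along the last row gives \eqref{rec2}.
\end{proof}

\subsection{Initial value}

\begin{lem}
\label{lem base}
We have $D(p,\dots,p)=\prod_{i<j}(z_i-z_j)^p$.
\end{lem}

\begin{proof}
Let $L(y_1,\dots,y_n)$ be the matrix whose $j$th column lists the coefficients of
$1,y,\dots,y^{n-1}$ in $L_j(y)=\prod_{i\ne j}(y-y_i)$. Its last row consists of ones.
Multiplying it on the left by the Vandermonde matrix $(y_i^{\,l-1})_{i,l=1}^n$, of determinant
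$\prod_{i<j}(y_j-y_i)$, we get the diagonal matrix $(L_j(y_i))_{i,j=1}^n$, of determinant
$\prod_{i\ne j}(y_j-y_i)$. Hence
\begin{equation}
\label{lagr}
\det L(y_1,\dots,y_n)=\prod_{i<j}(y_i-y_j).
\end{equation}
Now let $M=(p,\dots,p)$ and $y_i=z_i^p$. Then
\[
\frac{\Phi(x,M)}{x-z_j}=(x-z_j)^{p-1}L_j(x^p).
\]
The first factor is monic of degree $p-1$, so $I^{[l]}_j(M)$ is the coefficient of $y^{l-1}$ in $L_j(y)$.
Thus the matrix in \eqref{D} is $L(z_1^p,\dots,z_n^p)$, and \eqref{lagr} applies.
\end{proof}

\subsection{Solution of the recursion}

For $M\in\{1,\dots,p\}^n$ introduce the rational function
\begin{equation}
\label{W}
W(M)=\frac{\prod_{i<j}(z_i-z_j)^p}{Q_1^{a_1}\cdots Q_n^{a_n}}
=\prod_{i<j}(-1)^{M_j}(z_j-z_i)^{M_i+M_j-p}.
\end{equation}
The two expressions agree because a pair $i<j$ contributes
$(z_i-z_j)^{p-a_j}(z_j-z_i)^{-a_i}$ to the first one.

\begin{thm}
\label{thm D}
For every $M\in\{1,\dots,p\}^n$, we have in $\F_p(z)$
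\begin{equation}
\label{D=}
D(M)=\frac{|a|!}{a_1!\cdots a_n!}\,W(M).
\end{equation}
Moreover, if $a_k>0$, then
\begin{equation}
\label{Dk=}
D_k(M)=a_k\,\frac{(|a|-1)!}{a_1!\cdots a_n!}\,W(M).
\end{equation}
\end{thm}

\begin{proof}
The denominators are nonzero since $a_i<p$. We use induction on $|a|$.
The case $a=0$ is Lemma \ref{lem base}. Let $a_k>0$.
Then \eqref{D=} holds for $M+e_k$, and $W(M+e_k)=Q_kW(M)$. So \eqref{rec2} gives \eqref{Dk=}.
In $\F_p$ we have $M_k=-a_k\ne0$ and $|M|=-|a|$. So \eqref{rec1} reads
$D(M)=|a|\,D_k(M)/a_k$, and \eqref{D=} follows.
\end{proof}

\begin{rem}
We never divide by $|M|$. Hence the boundary case $|M|=(n-1)p$ of ample reduction needs no separate
treatment. In that case $D(M)$ vanishes, but the cofactors $D_k(M)$ do not.
\end{rem}

\section{Determinant of $\F_p$-hypergeometric solutions}
\label{sec det}

\subsection{Determinant over $\F_p$}

Let $M$ be ample. The vectors
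\[
w_j=\frac{e_j}{M_j}-\frac{e_{j+1}}{M_{j+1}},\qquad j=1,\dots,n-1,
\]
form a basis of the hyperplane $\{u\in\F_p^n\mid \sum_jM_ju_j=0\}$.
In \cite{V2} this hyperplane is denoted by $\operatorname{Sing}V[-2]$, and $e_j$ by $f^{(j)}v$.
By \eqref{stokes} we have
\begin{equation}
\label{c}
I^{[l]}(M)=\sum_{j=1}^{n-1}c^l_j(z)\,w_j,
\qquad\text{where}\quad
c^l_j(z)=\sum_{i=1}^jM_iI^{[l]}_i(M).
\end{equation}
Let $c(z)=(c^l_j(z))_{l,j=1}^{n-1}$.

\begin{thm}[{\cite[Theorem 7.2]{V2}}]
\label{thm det}
If $M$ is ample, then $\det c(z)$ is a nonzero polynomial, and
\begin{equation}
\label{det}
\det c(z)=\frac{(-1)^{n-1}\,M_1!\cdots M_n!}{\big(|M|-(n-1)p\big)!}
\prod_{1\leq i<j\leq n}(-1)^{M_j}(z_j-z_i)^{M_i+M_j-p}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{c}, the matrix $c(z)$ is the product of $(I^{[l]}_j(M))_{l,j=1}^{n-1}$ and a triangular
matrix with diagonal entries $M_1,\dots,M_{n-1}$. Using \eqref{Dk=} and $M_i=-a_i$ in $\F_p$, we get
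\[
\det c(z)=M_1\cdots M_{n-1}\,D_n(M)
=\frac{(-1)^{n-1}\,(|a|-1)!}{(a_1-1)!\cdots(a_n-1)!}\,W(M).
\]
This is nonzero since $|a|\leq p$. For $1\leq b\leq p$, Wilson's theorem gives
\begin{equation}
\label{wilson}
(b-1)!\,(p-b)!=(-1)^{b-1}(p-1)!=(-1)^b\qquad\text{in }\F_p .
\end{equation}
By \eqref{ample} we may apply this to $b=a_1,\dots,a_n$ and to $b=|a|$. The signs cancel, so
\[
\frac{(|a|-1)!}{(a_1-1)!\cdots(a_n-1)!}=\frac{M_1!\cdots M_n!}{(p-|a|)!}\,.
\]
Since $p-|a|=|M|-(n-1)p$, formula \eqref{det} follows from \eqref{W}.
\end{proof}

\subsection{Remark on the gamma function}

In \cite{V2} the constant in \eqref{det} is written in two ways,
\begin{equation}
\label{gamma}
\frac{\Gamma_{\F_p}(M_1+1)\cdots\Gamma_{\F_p}(M_n+1)}{\Gamma_{\F_p}\big(|M|-(n-1)p+1\big)}
=\frac{(-1)^{n-1}\,M_1!\cdots M_n!}{\big(|M|-(n-1)p\big)!}\,,
\end{equation}
see the formula following Theorem 7.2 there. Identity \eqref{gamma} corresponds to the normalization
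$\Gamma_{\F_p}(x+1)=(-1)^x\,x!$ for $0\leq x<p$. Section 4.2 of \cite{V2} also quotes Morita's
definition, which gives $(-1)^{x+1}x!$ instead. With Morita's sign the left-hand side of \eqref{gamma}
must be multiplied by $(-1)^{n-1}$. Formula \eqref{det} does not depend on this choice.

\subsection{Example}

Let $n=2$, $p=5$, $q=3$, $m_1=m_2=1$. Then $M=(3,3)$ is ample. The coefficient of $x^4$ in
$(x-z_1)^2(x-z_2)^3$ is $I^{[1]}_1=2(z_2-z_1)$. Hence $c(z)=3I^{[1]}_1=z_2-z_1$.
The right-hand side of \eqref{det} is $-(3!)^2(-1)^3(z_2-z_1)=z_2-z_1$, which confirms the sign.

\section{Determinant of coefficients of a polynomial}
\label{sec coeff}

Let $M\in\{1,\dots,p\}^n$. Write
\[
\Psi(x)=\prod_{i=1}^n(x-z_i)^{M_i-1}=\sum_{s\in\Z}h_sx^s,
\qquad H=(h_{lp-s})_{l,s=1}^{n-1}.
\]

\begin{cor}
\label{cor H}
In $\F_p(z)$ we have
\[
\det H=\frac{|a|!}{a_1!\cdots a_n!}\prod_{i<j}(-1)^{a_i}(z_i-z_j)^{M_i+M_j-p-1}.
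\]
\end{cor}

\begin{proof}
Subtracting the last column in \eqref{D} from the others, we see that $D(M)$ is the determinant of the
$(n-1)\times(n-1)$-matrix with entries
\[
I^{[l]}_j(M)-I^{[l]}_n(M)=(z_j-z_n)\int_{[l]_p}\Psi(x)\prod_{i\ne j,n}(x-z_i)\,dx .
\]
Since $\int_{[l]_p}x^{s-1}\Psi(x)\,dx=h_{lp-s}$, this matrix equals
\[
H\cdot L(z_1,\dots,z_{n-1})\cdot\operatorname{diag}(z_1-z_n,\dots,z_{n-1}-z_n).
\]
By \eqref{lagr} we get $D(M)=\det H\cdot\prod_{1\leq i<j\leq n}(z_i-z_j)$. It remains to apply \eqref{D=}.
\end{proof}

For $M_1=\dots=M_n$, reversing the order of the columns of $H$ and using \eqref{wilson}, we recover
Kurihara's formula for the family $\mathscr B_0(p)$ in \cite[Theorem 1]{Ku}, including its constant.

\end{document}
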